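\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=magenta]{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Beta}{\mathrm B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[A short proof of the fractional discrete Hardy inequality]{A short proof of the optimal fractional discrete \\ Hardy inequality on the half-line}
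\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(-\Delta)^\alpha$ be the compression to $\ell^2(\N)$ of the power $\alpha>0$ of the discrete Laplacian on $\Z$. \v{S}tampach and Waclawek proved that
\[
 \frac{4^\alpha\Gamma^2(\alpha+1/2)}{\pi}\,\frac{\Gamma(2n-1)}{\Gamma(2n+2\alpha-1)},\qquad n\in\N,
\]
is an optimal Hardy weight for this operator. We give a short proof that treats all $\alpha>0$ at once. The inequality and its strictness follow from the Cauchy--Schwarz inequality and a beta integral. Criticality and optimality near infinity follow from one explicit family of test sequences, with no cut-off functions or remainder estimates.
\end{abstract}

\maketitle

\section{Introduction and main results}

The discrete \textit{Hardy inequality}, whose origins are recounted in~\cite{KMP}, has two familiar forms. One bounds the arithmetic means of a square-summable sequence. The other bounds the discrete Laplacian from below:
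\[
 \sum_{n=1}^\infty|u_n-u_{n-1}|^2\ge\sum_{n=1}^\infty\frac{|u_n|^2}{4n^2},\qquad u\in\ell^2(\N),\quad u_0:=0.
\]
Although the constant $1/4$ is sharp, Keller, Pinchover, and Pogorzelski~\cite{KPP} showed that the weight can be increased at every point, and they found a weight that admits no further increase. The subsequent search for \textit{optimal} weights for powers of the Laplacian has mostly used the second form of the inequality. In this note we show that, for compressed powers on the half-line, the first form leads to a much shorter argument.

\subsection{The state of the art}

Two fractional discrete Laplacians have been considered on $\N$. The spectral powers of the Dirichlet Laplacian have non-trivial Hardy weights exactly for exponents in $(0,3/2)$, see~\cite{GKS}, and optimal weights for them were obtained in~\cite{DF,SW-Dir}. Our subject is the other operator, the compression $(-\Delta)^\alpha$ of $(-\Delta_\Z)^\alpha$ to $\ell^2(\N)$. For integer $\alpha$, sharp constants are due to Huang and Ye~\cite{HY} and optimal weights to \v{S}tampach and Waclawek~\cite{SW-Bir,SW-p}. The latter authors then settled the case of arbitrary $\alpha>0$ in~\cite{SW}.

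The only proof of their theorem known to us is the original one. For $\alpha\le1$, it starts from a ground state representation, which is useful because the off-diagonal entries of $(-\Delta)^\alpha$ are non-positive. This sign condition fails for $\alpha>1$, and an induction on $\ceil{\alpha}$ is used to obtain an identity with $\ceil{\alpha}$ non-negative remainders. The weight is computed by Gauss's hypergeometric theorem. Criticality and optimality near infinity are then proved by estimating each remainder on two families of logarithmic cut-offs. The later paper~\cite{SW-Dir} adapts this strategy to the Dirichlet operator.

Our proof rests on two observations. First, the quadratic form of $(-\Delta)^\alpha$ is the squared norm of a one-sided fractional difference, and the \emph{inverse} of this difference has positive coefficients for every $\alpha>0$. Hence the Cauchy--Schwarz inequality applies directly. Second, the coefficients of $(1-z)^{-s}$ are log-concave in $s$. When they are used as test sequences, this replaces the sum to be estimated by a beta integral, the same one that proves the inequality.

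The tools are classical. The factorisation is the Wiener--Hopf factorisation of the symbol $|1-z|^{2\alpha}$, see~\cite{BS}. The weighted Cauchy--Schwarz argument is Schur's test~\cite{Schur}, and binomial auxiliary sequences appear in Knopp's proof of Hardy's inequality~\cite{Knopp1}; see also~\cite{Gao}. The bound we prove refines the $\ell^2$ case of Knopp's inequality for Ces\`aro means of order $\alpha$~\cite{Knopp2,Hardy}, whose link with Rellich inequalities of integer order was noted in~\cite{DM}. The sequence $g$ below, and its deformation in the exponent, are taken from~\cite[Section~4.1]{SW}, up to normalisation. Lowering an exponent by $\eps$ is the traditional way to show that a constant is sharp. Hake, Keller, and Pogorzelski~\cite{HKP} used a deformation of this kind to prove criticality for fractional Laplacians on $\Z^d$.

\subsection{Organisation}

The statements are given in Section~\ref{subsec:main}. Section~\ref{sec:prelim} contains the factorisation and the beta integral, and Section~\ref{sec:proofs} contains the proofs. Apart from Parseval's identity and standard properties of the Gamma function, no outside result is used.

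\subsection{Main results}\label{subsec:main}

Fix $\alpha>0$. The operator $(-\Delta_\Z)^\alpha$ is the Fourier multiplier on $\ell^2(\Z)$ with symbol $(2-2\cos\theta)^\alpha=|1-\ee^{\ii\theta}|^{2\alpha}$. Its compression $(-\Delta)^\alpha$ to $\ell^2(\N)$ therefore has the quadratic form
\begin{equation}\label{eq:Q}
 Q(u):=\langle u,(-\Delta)^\alpha u\rangle
 =\frac1{2\pi}\int_{-\pi}^{\pi}|1-\ee^{\ii\theta}|^{2\alpha}\,\Bigl|\sum_n u_n\ee^{\ii n\theta}\Bigr|^2\dd\theta .
\end{equation}
This form is continuous on $\ell^2(\N)$, and it does not change when $u$ is shifted to the right. We use the same notion of optimality as~\cite{SW}.

\begin{definition}
A \textit{Hardy weight} is a sequence $w\ge0$ such that
\begin{equation}\label{eq:hardy}
 Q(u)\ge\sum_n w_n|u_n|^2
\end{equation}
for every finitely supported $u$. It is \textit{optimal} if it is
\begin{enumerate}[(i)]
\item \textit{critical}: the only Hardy weight $\tilde w\ge w$ is $w$ itself;
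\item \textit{non-attainable}: \eqref{eq:hardy} is strict for every non-zero $u\in\ell^2(\N)$;
\item \textit{optimal near infinity}: for all $M\in\N$ and $\eta>0$, some finitely supported $u$ with $u_n=0$ for $n<M$ satisfies $Q(u)<(1+\eta)\sum_n w_n|u_n|^2$.
\end{enumerate}
\end{definition}

By truncation and continuity of $Q$, every Hardy weight satisfies~\eqref{eq:hardy} on all of $\ell^2(\N)$. The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem~1.5]{SW}}]\label{thm:main}
For every $\alpha>0$,
\begin{equation}\label{eq:weight}
 \boxed{\;\rho^{(\alpha)}_n:=\frac{4^\alpha\Gamma^2(\alpha+1/2)}{\pi}\,\frac{\Gamma(2n-1)}{\Gamma(2n+2\alpha-1)},\qquad n\in\N,\;}
\end{equation}
is an optimal Hardy weight.
\end{theorem}

For completeness, we also derive its consequence for power weights.

\begin{theorem}[{\cite[Theorem~1.7]{SW}}]\label{thm:power}
If $\alpha>0$ and $0\ne u\in\ell^2(\N)$ vanishes for $n<\ceil{\alpha}$, then
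\[
 Q(u)>\frac{\Gamma^2(\alpha+1/2)}{\pi}\sum_{n=\ceil{\alpha}}^\infty\frac{|u_n|^2}{n^{2\alpha}},
\]
and the constant cannot be increased.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on, sequences are indexed by $\N_0=\{0,1,2,\dots\}$. This relabelling leaves~\eqref{eq:Q} unchanged, and the weight becomes $\rho_n:=\rho^{(\alpha)}_{n+1}$. For $s>0$, define positive numbers $a_n(s)$ by
\[
 (1-z)^{-s}=\sum_{n=0}^\infty a_n(s)z^n,\qquad
 a_n(s)=\prod_{j=0}^{n-1}\frac{s+j}{1+j}=\frac{\Gamma(n+s)}{\Gamma(s)\,n!},
\]
where $|z|<1$ and powers are taken with the principal branch. Put
\[
 \beta:=\alpha+\tfrac12,\qquad h_n:=a_n(\tfrac12),\qquad g_n:=a_n(\beta).
\]
Since $\Gamma(n+c)/\Gamma(n)\sim n^c$ as $n\to\infty$, we have
\begin{equation}\label{eq:asymp}
 h_n^2\sim\frac1{\pi n},\qquad
 \rho_n\sim\frac{\Gamma^2(\beta)}{\pi n^{2\alpha}},\qquad
 \rho_ng_n^2\sim\frac1{\pi n}.
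\end{equation}
We shall use the beta integral and the duplication formula~\cite[Eqs.~(5.12.1), (5.5.5)]{DLMF}: for $p,q>0$,
\[
 \Beta(p,q):=\int_0^1x^{p-1}(1-x)^{q-1}\dd x=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)},\qquad
 \Gamma(2p)=\frac{2^{2p-1}}{\sqrt\pi}\,\Gamma(p)\Gamma(p+\tfrac12).
\]

\subsection{Factorisation of the quadratic form}

Given $u\in\ell^2(\N_0)$, let $U(z):=\sum_n u_nz^n$ and define the fractional difference $v$ of $u$ by
\[
 \sum_{k=0}^\infty v_kz^k:=(1-z)^\alpha U(z).
\]
The factor $(1-z)^\alpha$ is holomorphic in the unit disc and continuous on its closure, so the product lies in the Hardy space $H^2$. Parseval's identity, and multiplication of the product by $(1-z)^{-\alpha}$, give
\begin{equation}\label{eq:factor}
 Q(u)=\sum_{k=0}^\infty|v_k|^2
 \quad\text{ and }\quad
 u_n=\sum_{k=0}^na_{n-k}(\alpha)\,v_k .
\end{equation}
Likewise, $(1-z)^{-\beta}=(1-z)^{-\alpha}(1-z)^{-1/2}$ gives
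\begin{equation}\label{eq:row}
 g_n=\sum_{k=0}^na_{n-k}(\alpha)\,h_k .
\end{equation}

\subsection{A beta integral}

The next lemma is used twice, once for the inequality and once for its optimality.

\begin{lemma}\label{lem:beta}
For $k\in\N_0$ and $0<s<\beta$,
\[
 \sum_{n=k}^\infty a_{n-k}(s)\,\rho_ng_n=\frac1\pi\,\Beta\bigl(k+\tfrac12,\beta-s\bigr).
\]
\end{lemma}

\begin{proof}
Applying the duplication formula to~\eqref{eq:weight}, we find
\[
 \rho_n=\frac{\Gamma^2(\beta)}{\pi}\,\frac{\Gamma(n+\frac12)\,n!}{\Gamma(n+\beta)\Gamma(n+\beta+\frac12)},
 \quad\text{ hence }\quad
 \rho_ng_n=\frac1\pi\int_0^1x^{n-1/2}(1-x)^{\beta-1}\dd x .
\]
Multiply by $a_{n-k}(s)>0$ and sum under the integral sign, using $\sum_{n\ge k}a_{n-k}(s)x^n=x^k(1-x)^{-s}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:power}}\label{sec:proofs}

\subsection{Proof of the inequality and of non-attainability}

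Let $u\in\ell^2(\N_0)$. By~\eqref{eq:factor}, \eqref{eq:row}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 |u_n|^2=\Bigl|\sum_{k=0}^na_{n-k}(\alpha)\,h_k\,\frac{v_k}{h_k}\Bigr|^2
 \le g_n\sum_{k=0}^na_{n-k}(\alpha)\,\frac{|v_k|^2}{h_k}.
\end{equation}
Lemma~\ref{lem:beta} with $s=\alpha$ gives $\sum_{n\ge k}a_{n-k}(\alpha)\rho_ng_n=\Beta(k+\frac12,\frac12)/\pi=h_k$. Therefore
\[
 \sum_{n=0}^\infty\rho_n|u_n|^2
 \le\sum_{k=0}^\infty\frac{|v_k|^2}{h_k}\sum_{n=k}^\infty a_{n-k}(\alpha)\,\rho_ng_n
 =\sum_{k=0}^\infty|v_k|^2=Q(u),
\]
and $\rho$ is a Hardy weight.

If equality holds here, then it holds in~\eqref{eq:CS} for every $n$, because $\rho_n>0$ and $Q(u)<\infty$. All the numbers $a_{n-k}(\alpha)h_k$ are positive, so $v_k/h_k$ does not depend on $k$. But $v\in\ell^2(\N_0)$, whereas $h\notin\ell^2(\N_0)$ by~\eqref{eq:asymp}. Thus $v=0$, and so $u=0$.\qed

\subsection{Proof of criticality and of optimality near infinity}

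Both properties follow from one comparison with $\rho$.

\begin{proposition}\label{prop:compare}
If $w$ is a Hardy weight and $w_n\ge\rho_n$ for all sufficiently large $n$, then
\[
 \sum_{n=0}^\infty(w_n-\rho_n)\,g_n^2\le0 .
\]
\end{proposition}

\begin{proof}
Let $0<\eps<1/4$ and $0<r<1$. We test~\eqref{eq:hardy} with the square-summable sequence $u_n:=r^na_n(\beta-\eps)$, for which $U(z)=(1-rz)^{\eps-\beta}$. On the unit circle,
\[
 |1-rz|^2=(1-r)^2+r|1-z|^2\ge r|1-z|^2,
\]
and hence $|1-z|^{2\alpha}|U(z)|^2\le r^{\eps-\beta}|1-z|^{2\eps-1}$ for $z\neq1$. Inserting this into~\eqref{eq:Q} and letting $r\uparrow1$, we obtain by monotone convergence
\begin{equation}\label{eq:test}
 \sum_{n=0}^\infty w_n\,a_n(\beta-\eps)^2
 \le\frac1{2\pi}\int_{-\pi}^{\pi}\Bigl|2\sin\frac\theta2\Bigr|^{2\eps-1}\dd\theta
 =\frac{4^\eps}{2\pi}\,\Beta\bigl(\eps,\tfrac12\bigr)
 =\frac{\Gamma(2\eps)}{\Gamma^2(\frac12+\eps)} .
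\end{equation}
The two equalities come from the substitution $x=\sin^2(\theta/2)$ and the duplication formula.

Next, multiplying the inequalities $(\beta+j)(\beta+j-2\eps)\le(\beta+j-\eps)^2$ over $0\le j<n$ yields
\begin{equation}\label{eq:logconcave}
 g_n\,a_n(\beta-2\eps)\le a_n(\beta-\eps)^2 .
\end{equation}
The left-hand side can be summed exactly against $\rho$. Indeed, Lemma~\ref{lem:beta} with $k=0$ and $s=\beta-2\eps$ reads
\begin{equation}\label{eq:exact}
 \sum_{n=0}^\infty\rho_n\,g_n\,a_n(\beta-2\eps)=\frac{\Gamma(2\eps)}{\Gamma(\frac12)\Gamma(\frac12+2\eps)} .
\end{equation}
Since $w\ge0$, we may use~\eqref{eq:logconcave} in~\eqref{eq:test} and then subtract~\eqref{eq:exact}. With $f(t):=1/\Gamma(\frac12+t)$, the result is
\[
 \sum_{n=0}^\infty(w_n-\rho_n)\,g_n\,a_n(\beta-2\eps)\le\Gamma(2\eps)\bigl[f(\eps)^2-f(0)f(2\eps)\bigr].
\]
Let $\eps\downarrow0$. The bracket vanishes at $\eps=0$ together with its first derivative, so it is $\mathcal O(\eps^2)$. As $\Gamma(2\eps)\sim1/(2\eps)$, the right-hand side tends to $0$. On the left, $a_n(\beta-2\eps)\to g_n$ for each $n$, and the terms are non-negative outside a fixed finite set of indices. Fatou's lemma completes the proof.
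\end{proof}

a) \emph{Criticality}. If $w\ge\rho$ is a Hardy weight, then every term of the series in Proposition~\ref{prop:compare} is non-negative, and hence zero. Since $g_n>0$, we get $w=\rho$.

b) \emph{Optimality near infinity}. By~\eqref{eq:asymp}, the series $\sum_n\rho_ng_n^2$ diverges. Proposition~\ref{prop:compare} therefore shows that
\begin{equation}\label{eq:no}
 \text{no Hardy weight $w$ satisfies }\lim_{n\to\infty}w_n/\rho_n>1 .
\end{equation}
Suppose that, for some $M\in\N_0$ and $\eta>0$, we had $Q(u)\ge(1+\eta)\sum_n\rho_n|u_n|^2$ for all finitely supported $u$ vanishing for $n<M$. By the shift invariance of $Q$, the sequence $w_n:=(1+\eta)\rho_{n+M}$ would be a Hardy weight. However, $w_n/\rho_n\to1+\eta$ by~\eqref{eq:asymp}, which contradicts~\eqref{eq:no}. This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:power}}

Put $w_n:=\pi^{-1}\Gamma^2(\beta)(n+\ceil{\alpha})^{-2\alpha}$ for $n\in\N_0$. By shift invariance, the theorem says that $w$ is a non-attainable Hardy weight and that $(1+\eta)w$ is not a Hardy weight for any $\eta>0$. The second assertion follows from~\eqref{eq:asymp} and~\eqref{eq:no}. For the first, it suffices by Theorem~\ref{thm:main} to check that $w\le\rho$.

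Convexity of $\log\Gamma$ gives $(\log\Gamma)'(y)\le\log\Gamma(y+1)-\log\Gamma(y)=\log y$ for $y>0$. By concavity of the logarithm,
\[
 \log\frac{\Gamma(x+2\alpha)}{\Gamma(x)}\le\int_x^{x+2\alpha}\log y\,\dd y\le2\alpha\log(x+\alpha),\qquad x>0.
\]
Taking $x=2n+1$ and using $1+\alpha\le2\ceil{\alpha}$, we obtain $\rho_n\ge w_n$.\qed

\begin{thebibliography}{99}

\bibitem{BS} A.~B\"ottcher and B.~Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, Berlin, 2006.

\bibitem{DM} B.~Das and A.~Manna, On improvements of the Hardy, Copson and Rellich inequalities, arXiv:2309.04923.

\bibitem{DF} U.~Das and R.~de la Fuente-Fern\'andez, An optimal fractional Hardy inequality on the discrete half-line, \emph{Calc. Var. Partial Differential Equations} (2026).

\bibitem{Gao} P.~Gao, Hardy-type inequalities via auxiliary sequences, arXiv:math/0701113.

\bibitem{GKS} B.~Gerhat, D.~Krej\v{c}i\v{r}\'ik, and F.~\v{S}tampach, Criticality transition for positive powers of the discrete Laplacian on the half line, \emph{Rev. Mat. Iberoam.} 41 (2025), 1173--1200.

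\bibitem{HKP} P.~Hake, M.~Keller, and F.~Pogorzelski, Optimal Hardy inequality for fractional Laplacians on the lattice, arXiv:2601.00902.

\bibitem{Hardy} G.~H.~Hardy, An inequality for Hausdorff means, \emph{J. London Math. Soc.} 18 (1943), 46--50.

\bibitem{HY} X.~Huang and D.~Ye, One-dimensional sharp discrete Hardy--Rellich inequalities, \emph{J. London Math. Soc.} 109 (2024).

\bibitem{KPP} M.~Keller, Y.~Pinchover, and F.~Pogorzelski, Optimal Hardy inequalities for Schr\"odinger operators on graphs, \emph{Comm. Math. Phys.} 358 (2018), 767--790.

\bibitem{Knopp1} K.~Knopp, \"Uber Reihen mit positiven Gliedern, \emph{J. London Math. Soc.} 3 (1928), 205--211.

\bibitem{Knopp2} K.~Knopp, \"Uber Reihen mit positiven Gliedern (Zweite Mitteilung), \emph{J. London Math. Soc.} 5 (1930), 13--21.

\bibitem{KMP} A.~Kufner, L.~Maligranda, and L.-E.~Persson, The prehistory of the Hardy inequality, \emph{Amer. Math. Monthly} 113 (2006), 715--732.

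\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Schur} I.~Schur, Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen, \emph{J. Reine Angew. Math.} 140 (1911), 1--28.

\bibitem{SW-Bir} F.~\v{S}tampach and J.~Waclawek, Optimal discrete Hardy--Rellich--Birman inequalities, preprint, 2024.

\bibitem{SW-p} F.~\v{S}tampach and J.~Waclawek, Optimal discrete $p$-Hardy--Rellich--Birman inequalities, arXiv:2605.25238.

\bibitem{SW} F.~\v{S}tampach and J.~Waclawek, Optimal fractional discrete Hardy inequalities on the half-line, arXiv:2608.26936.

\bibitem{SW-Dir} F.~\v{S}tampach and J.~Waclawek, Optimal Hardy weights for the fractional discrete Dirichlet Laplacian on the half-line, arXiv:2610.31171.

\end{thebibliography}

\end{document}
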